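\documentclass[11pt,leqno,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Es}{\mathbb{E}^{*}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\slack}{\operatorname{slack}}
\newcommand{\one}{\mathbf{1}}

\title{Matching with a Sample is Harder than the Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the adversarial-order model with a sample, an online algorithm sees $h$ random elements of the input in advance, and an adversary who knows this sample orders the other $n$. For $h\ge n-1$ the secretary problem has a $1/2$-competitive algorithm. Kaplan, Naori and Raz asked whether weighted bipartite matching can be solved equally well. We prove that it cannot. There is a constant $\delta>0$ such that, for large $n$ and $h\le(1+\delta)n$, no algorithm is $(1/2-\delta)$-competitive, even with two offline vertices and i.i.d.\ online vertices. The same bound holds for single-sample prophet inequalities when the adversary sees the draws. Hence the recent optimal guarantees for matching and XOS auctions under a fixed order do not extend to this adversary.

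A longer history removes the loss. For every $c\in[1/e,1/2]$ we give one algorithm for XOS auctions whose competitive ratios are $c$ in adversarial order and $1-c$ in random order, up to an error of $O(\sqrt{n/h})$. This tradeoff is asymptotically optimal even for a single item.
\end{abstract}

\section{Introduction}

Many online selection problems have no useful worst-case guarantee, yet an algorithm that faces them in practice often has a record of earlier input. Kaplan, Naori and Raz~\cite{KNR20} proposed a way to account for such a record. An adversary chooses $n+h$ elements, a uniformly random set of $h$ of them is shown to the algorithm as a \emph{history}, and the other $n$ arrive online. In the \emph{adversarial-order model with a sample} (AOS) the adversary chooses the arrival order after seeing the history. In the \emph{random-order model with a sample} (ROS) the order is uniformly random.

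They solved the secretary problem in the AOS model. The optimal competitive ratio is $h/(n+h-1)$ for $1\le h\le n-1$. For a longer history the ratio $1/2$ is achievable, and is optimal as $n$ grows. They also observed that their ROS algorithm extends to weighted bipartite matching with no loss, and closed their paper by asking whether the same is true in the AOS model.

The question has remained open. In later work the same authors obtained the ratio $1/4$ for matching when half of the input is sampled~\cite{KNR22}. That paper also stated an upper bound of $2/5$ in the related \emph{two-faced} model, but Kaplan and Naori have since reported a gap in its proof~\cite{KN26}. In fact they showed that one sample per vertex gives exactly $1/2$ for matching, and for auctions with XOS buyers, \emph{provided that the order is fixed before the samples are drawn}. Cristi and Zhang~\cite{CZ26} also obtained $1/2$ for XOS buyers from one sample. For a single item this proviso is unnecessary~\cite{KNR20,RWW20}. It is natural to expect that it can be removed for matching too, and we know of no valid upper bound below $1/2$ in any of these models.

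We show that the proviso cannot be removed. There is an absolute constant $\delta>0$ such that no matching algorithm is $(1/2-\delta)$-competitive when $n$ is large and $h\le(1+\delta)n$ (Theorem~\ref{thm:main}). This answers the question of~\cite{KNR20} in the negative. The bound applies to all randomized algorithms, including those that use the numerical weights. It needs only two offline vertices and holds for i.i.d.\ online vertices. It therefore also covers the single-sample prophet inequality and the two-faced model, whenever the adversary sees the draws. Our $\delta$ comes from a compactness argument. We obtain no numerical value for it, and we do not recover the bound $2/5$.

The proof shows that a $1/2$-competitive algorithm has almost no freedom. Suppose that the input contains many ordinary vertices of nearly equal weight. To be competitive on them, the algorithm must use each offline vertex with probability $1/2$. To be ready for a rare, very heavy vertex, it must also leave each one free with probability $1/2$. The adversary can change the order for one outcome of the sample and keep it for all others. So the probability of using an offline vertex cannot depend on the order at all. In particular, a vertex that finds its first choice taken \emph{cannot fall back on its second choice}. We then construct inputs on which a vertex with two options, a lighter competitor, and a background of unknown length make such a fallback necessary.

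Our second result shows that the loss disappears as the history grows. It also addresses another question of~\cite{KNR20}: how well can one algorithm do in both models? They proved that an algorithm with ratio $c$ in the AOS model has ratio at most $1-c+o(1)$ in the ROS model. For the secretary problem they met this bound at $c=1/2$, and at $c=1/e$ with a history of size $n(n-1)$. We meet it for every $c\in[1/e,1/2]$, up to an error of $O(\sqrt{n/h})$, for all XOS auctions and hence for matching (Theorem~\ref{thm:both}). The error does not depend on the number of items. Table~\ref{tab:overview} summarizes the picture for adversarial order.

\begin{table}[ht]
\centering
\caption{Competitive ratios in adversarial order, for large $n$.}\label{tab:overview}
\medskip
\begin{tabular}{lll}
\hline
Setting & One item & Matching and XOS\\
\hline
One sample per buyer, order fixed in advance & $1/2$ & $1/2$ \cite{KN26}\\
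$h=n$, adversary sees the sample & $1/2$ & at most $1/2-\delta$ (Theorem~\ref{thm:main})\\
$h\gg n$, adversary sees the sample & $1/2$ & $1/2-O(\sqrt{n/h})$ (Theorem~\ref{thm:both})\\
\hline
\end{tabular}
\end{table}

\subsection{Further Related Work}

Azar, Kleinberg and Weinberg~\cite{AKW14} introduced single-sample prophet inequalities. For matching against an adversary who sees the draws, the ratio $3-2\sqrt2$ is proved in~\cite{KNR22} using the algorithm of Korula and P\'al~\cite{KP09}. For matroids, one sample gives $1/2$ under a fixed order~\cite{ABH26}, and a small constant against an adversary who also sees the algorithm's coins~\cite{OAI26}. Dughmi, Livanos and Nuti~\cite{DLN26} ruled out a single-sample $1/2$-balanced contention resolution scheme for one item. Their proof also deduces acceptance probabilities from tight constraints. It concerns a guarantee for each element, whereas we bound the total weight, for which one item does admit $1/2$.

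For XOS buyers, Feldman, Gravin and Lucier~\cite{FGL15} obtained $1/2$ with known distributions. D\"utting et al.~\cite{DKL24} obtained a constant from one sample, and $1/2-\varepsilon$ from polynomially many samples per buyer. For truthful pricing in a known order, Rubinstein and Singla~\cite{RS26} reduced the latter number to doubly logarithmic in the number of items.

Our algorithm is assembled from known ideas. Choosing a candidate allocation by solving an offline problem on a random set goes back to Kesselheim et al.~\cite{KRTV13}; see also~\cite{EFGT22}. Using one part of the sample to choose bundles and another to set item thresholds appears in~\cite{DKL24} and is developed by Chawla and Dang~\cite{CD26}. What we add is a way to reuse the first part that keeps the number of claims on an item concentrated, and a joint analysis for the two orders.

\subsection{Organization of the paper}

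Section~\ref{sec:short} defines the matching problem and proves the upper bound. Section~\ref{sec:long} presents the algorithm for a long history. Section~\ref{sec:discussion} lists open questions, and the appendix contains two elementary calculations.

\section{Short History}\label{sec:short}

The \emph{adversarial-order matching problem with a sample of size $h$} ($h$-AO-M) is the following game.
\begin{enumerate}
\item The adversary chooses a set $R$ of offline vertices and a set $C$ of $n+h$ further vertices. Each vertex of $C$ has edges to $R$ with nonnegative weights.
\item The algorithm is given $R$, $n$, and a uniformly random set $H\subseteq C$ of size $h$ with its edges.
\item The adversary, knowing $H$, orders $O=C\setminus H$.
\item The vertices of $O$ arrive with their edges. Each is either matched at once to a free offline vertex or discarded.
\end{enumerate}
Let $\ALG$ be the weight of the resulting matching, and $\OPT$ the maximum weight of a matching between $O$ and $R$. An algorithm is \emph{$c$-competitive} if $\E[\ALG]\ge c\,\E[\OPT]$ against every adversary. The adversary does not see the algorithm's coins. We identify a missing edge with an edge of weight $0$, and may assume that such edges are never used.

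We prove the upper bound for an easier game, $h$-IID-M. Here $H$ and $O$ consist of $h$ and $n$ independent draws from a finitely supported distribution that the algorithm does not know. The adversary sees both before ordering $O$, and vertices carry no names.

In the \emph{single-sample prophet} model, each of $n$ named vertices has its own distribution, from which its sample and its online weights are drawn independently. In the \emph{two-faced} model each vertex has two fixed weight vectors, and a fair coin decides which is the sample and which is online. In both models we let the adversary see all outcomes before choosing the order.

\begin{proposition}\label{prop:models}
A $c$-competitive algorithm for $h$-AO-M gives one for $h$-IID-M. A $c$-competitive algorithm in the single-sample prophet model or the two-faced model gives one for $n$-IID-M.
\end{proposition}
\begin{proof}
If the algorithm expects names, assign them uniformly at random. The draws are exchangeable, so this reproduces the game with names in which the adversary orders identical vertices at random. The prophet model then contains $n$-IID-M as a special case. For $h$-AO-M, condition on the set of all $n+h$ draws. For the two-faced model, condition on the $n$ unordered pairs of draws with a common name.
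\end{proof}

\subsection{A Limit Game}

Let $R=\{a,b\}$, and fix
\[
L=2^{34},\qquad \rho=1/\sqrt L,\qquad \theta=2/\sqrt L=2^{-16}.
\]
We use finitely many \emph{types} of vertices. Each edge of a type has a \emph{bonus}, as follows, where $1\le i\le L$ and a dash means that there is no edge.
\[
\begin{array}{c|cccc}
 & a_i & b_i & u & v\\ \hline
\text{bonus at }a & i\theta/L & - & 3/4 & 1\\
\text{bonus at }b & - & i\theta/L & - & 1/2
\end{array}
\]
All types except $v$ have one edge and are called \emph{rigid}. The letters $S$, $X$ and $N$ denote finite multisets of types, and $S+x$ is $S$ with one more copy of $x$. We write $\opt(X)$ for the largest total bonus of a matching between $X$ and $R$.

\begin{definition}
A \emph{table} assigns a number $\ell_r(S,\tau)\in[0,1]$ to every $r\in R$, multiset $S$ and finite sequence of types $\tau$, subject to the following rules. For each type $x$, the increments $\Delta_r=\ell_r(S,\tau x)-\ell_r(S,\tau)$ are nonnegative, $\Delta_r=0$ if $x$ has no edge to $r$, and $\Delta_a+\Delta_b\le1$. The \emph{value} is defined by $\val(S,\emptyset)=0$ and
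\[
\val(S,\tau x)=\val(S,\tau)+\sum_{r}(\text{bonus of $x$ at $r$})\cdot\Delta_r .
\]
\end{definition}

One should read $\ell_r(S,\tau)$ as the probability that $r$ is matched after $\tau$ has arrived, when the sample is $S$. It may be positive for empty $\tau$, because other vertices will arrive before $\tau$. Note that $0\le\val\le2$.

A \emph{rate vector} $\lambda$ assigns a nonnegative number to each type. Under $\E_\lambda$, the multiplicities of type $x$ in $S$ and in $X$ are Poisson with mean $\lambda_x$, all independent. An \emph{ordering rule} $\sigma$ maps each pair $(S,X)$ to an ordering of $X$. We call a table \emph{tight} if, for every $\lambda$, $\sigma$ and $r$,
\begin{align}
\E_\lambda\big[\ell_r(S,\sigma(S,X))\big]&=\tfrac12,\label{eq:load}\\
\E_\lambda\big[\val(S,\sigma(S,X))\big]&\ge\tfrac12\,\E_\lambda[\opt(X)].\label{eq:value}
\end{align}

\begin{lemma}\label{lem:limit}
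Suppose that for all large $k$ there are $n\ge k$, $h\le(1+1/k)n$, and a $(1/2-1/k)$-competitive algorithm for $h$-IID-M with $R=\{a,b\}$. Then a tight table exists.
\end{lemma}
\begin{proof}
An algorithm can ignore samples, so assume $h\ge n$. Put $\eta=k^{-1/2}$ and $\Lambda=\ln k$. Realize each type as a vertex whose edges have weight $1+\eta\cdot\text{bonus}$. We also use a \emph{filler}, with edges of weight $1$ to both $a$ and $b$, and a \emph{null} vertex, with no edges.

Let $F$ and $F'$ be independent Poisson variables with mean $\Lambda$, capped at $\lfloor n/2\rfloor$. Give the $k$th algorithm a history made of $S$, $F'$ fillers and enough null vertices to reach size $h$. Then present $F$ fillers followed by $\tau$. Let $\ell^k_r(S,\tau)$ be the probability that $r$ is now matched, and let $\val^k$ be the corresponding value. This makes sense when $|S|,|\tau|\le n/2$, and there the rules of a table hold. Set $\ell^k_r$ and $\val^k$ to $0$ elsewhere. There are countably many entries, so along a subsequence $\ell^k$ converges entrywise to a table $\ell$.

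Fix $\lambda$ and $\sigma$. Consider the distribution $D$ that gives probability $\lambda_x/n$ to type $x$, probability $\Lambda/n$ to the filler, and the rest to the null vertex. The adversary presents the fillers first, then the typed vertices as $\sigma$ prescribes, then the null vertices. By the Poisson approximation, the joint law of the numbers of non-null vertices of each kind in $H$ and $O$ is within total variation distance $O(\Lambda^2/k)=o(\eta)$ of the law of $(S,F',X,F)$. This remains true with $n-1$ online draws. Write
\[
p_r=\E_\lambda\big[\ell^k_r(S,\sigma(S,X))\big],\qquad V=\E_\lambda\big[\val^k(S,\sigma(S,X))\big].
\]

We first bound $p_r$ from above. Move probability $\zeta/n$ from the null vertex to a \emph{heavy} vertex with a single edge, to $r$, of weight $\zeta^{-2}$. Heavy vertices arrive just before the null ones. Let $\zeta\to0$ with $k$ fixed. Then $\E[\OPT]\ge(1-O(\zeta))/\zeta$ and $\E[\ALG]\le O(1)+f/\zeta$, where $f$ is the probability that $r$ is free when the heavy vertex arrives, given that exactly one heavy vertex is online and none is sampled. Hence $f\ge1/2-1/k-O(\zeta)$. Under this conditioning the other draws tend in law to draws from $D$. Therefore
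\begin{equation}\label{eq:protect}
p_r\le\tfrac12+o(\eta).
\end{equation}

Now return to $D$. With probability $1-O(\Lambda/k)$ at least two fillers are online, and then $\OPT\ge2+\eta\opt(X)$. Competitiveness gives
\begin{equation}\label{eq:compete}
p_a+p_b+\eta V\ge1+\tfrac\eta2\,\E_\lambda[\opt(X)]-o(\eta).
\end{equation}
Since $V\le2$, inequalities~\eqref{eq:protect} and~\eqref{eq:compete} imply $p_r\to1/2$. They also imply $V\ge\frac12\E_\lambda[\opt(X)]-o(1)$. Dominated convergence yields~\eqref{eq:load} and~\eqref{eq:value} for $\ell$.
\end{proof}

Our goal is now to show that no tight table exists. Assume that $\ell$ is one. For a multiset $N$, let $\E_N$ denote expectation over a \emph{fair split}, which puts each element of $N$ in $S$ or in $X$ by an independent fair coin. Under $\E_\lambda$, the multiset $N=S+X$ has independent Poisson multiplicities with means $2\lambda_x$, and $(S,X)$ is a fair split of it.

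\begin{lemma}\label{lem:order}
The entry $\ell_r(S,\tau)$ depends only on $S$ and on the multiset of vertices of $\tau$ that have an edge to $r$. We may thus write $\ell_r(S,X)$. Moreover, $\E_N[\ell_r(S,X)]=1/2$ for every $N$.
\end{lemma}
\begin{proof}
Take all rates positive, so that every pair $(S,X)$ has positive probability. Apply~\eqref{eq:load} to two ordering rules that differ on one pair only. It follows that $\ell_r$ is the same for all orderings of $X$. Vertices with no edge to $r$ can be placed last, where they do not change $\ell_r$.

Multiplying~\eqref{eq:load} by $\exp(2\sum_x\lambda_x)$ gives, for all $\lambda\ge0$,
\[
\sum_N\Big(\E_N[\ell_r(S,X)]-\tfrac12\Big)\prod_x\frac{(2\lambda_x)^{N_x}}{N_x!}=0 ,
\]
where $N_x$ is the multiplicity of $x$ in $N$. This power series converges everywhere, so all its coefficients vanish.
\end{proof}

The first part of Lemma~\ref{lem:order} is the only place where we use several ordering rules. From now on $X$ arrives in the order $b_1,\dots,b_L,a_1,\dots,a_L,u,v$, with copies of a type consecutive, and $\val(S,X)$ refers to this order. Define
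\[
\slack(N)=\E_N\big[\val(S,X)-\tfrac12\opt(X)\big]\le2 .
\]
By~\eqref{eq:value}, $\E_\lambda[\slack(N)]\ge0$ for every $\lambda$.

\subsection{Rigid Vertices}

On rigid vertices, a tight table must act like the optimal single-item rule of~\cite{KNR20,RWW20}: a vertex that beats the sample takes its offline neighbor if it is free.

\begin{lemma}\label{lem:rigid}
If $N$ is rigid, then $\slack(N)=0$. Moreover, suppose that $S$ and $X$ are rigid and that some neighbor of $r$ in $X$ has a larger bonus than every neighbor of $r$ in $S$. Then $\ell_r(S,X)=1$.
\end{lemma}
\begin{proof}
Fix $r$ and $z\ge0$. Call a neighbor of $r$ \emph{high} if its bonus exceeds $z$. Let $m(z)$ be the number of high vertices in $N$, and let $X^z$ be $X$ without its high vertices. The neighbors of $r$ arrive in increasing order of bonus, so $r$ contributes
\[
\int_0^\infty\big(\ell_r(S,X)-\ell_r(S,X^z)\big)\,dz
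\]
to $\val(S,X)$. It contributes $\int_0^\infty(1-2^{-m(z)})\,dz$ to $\E_N[\opt(X)]$.

With probability $2^{-m(z)}$ the sample has no high vertex. Given this event, $(S,X^z)$ is a fair split of $N$ without its high vertices. Two applications of Lemma~\ref{lem:order} give
\begin{equation}\label{eq:level}
\E_N\big[\ell_r(S,X)-\ell_r(S,X^z)\big]
=\tfrac12\big(1-2^{-m(z)}\big)-\E_N\big[\ell_r(S,X^z)\,\one_{\{S\text{ has a high vertex}\}}\big].
\end{equation}
Hence $\slack(N)\le0$ for every rigid $N$. Give every rigid type a positive rate and $v$ the rate $0$. Since $\E_\lambda[\slack(N)]\ge0$, we get $\slack(N)=0$ for every rigid $N$. Thus the last term of~\eqref{eq:level} vanishes for almost every $z$.

For the second claim, let $x\in X$ be the vertex in the statement and put $N=S+x$. For all $z$ in an interval just below the bonus of $x$, the only high vertex is $x$. So $\ell_r=0$ on every split of $N$ in which $x$ is sampled. Since $\ell_r$ averages to $1/2$, it equals $1$ on every split in which $x$ is online. Therefore $\ell_r(S,X)\ge\ell_r(S,\{x\})=1$.
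\end{proof}

\subsection{A Vertex with Two Choices}

For rigid $S$ and $X$, the share of $r$ that a final vertex $v$ receives is
\[
y_r(S,X)=\ell_r(S,X+v)-\ell_r(S,X).
\]
We have $y_r\ge0$ and $y_a+y_b\le1$. By Lemma~\ref{lem:order}, $y_r$ depends on $X$ only through the neighbors of $r$. This is the precise sense in which $v$ cannot fall back. For rigid $N$, put $A(N)=\E_N[y_a]$ and $B(N)=\E_N[y_b]$.

\begin{lemma}\label{lem:slack}
If $\lambda_v=0$, then $\E_\lambda[\slack(N+v)]\ge0$. Moreover, if $N$ contains only types $a_i$ and $b_i$, then
\begin{align}
2\slack(N+v)&\le A(N)+\tfrac12B(N)-\tfrac12+2\theta,\label{eq:lone}\\
2\slack(N+u+v)&\le\tfrac14A(N+u)+\tfrac12B(N+u)-\tfrac3{16}+\theta.\label{eq:pair}
\end{align}
\end{lemma}
\begin{proof}
Add $v$ at rate $\kappa/2$. The number of its copies is Poisson with mean $\kappa$, and rigid multisets have slack $0$. Hence
\[
0\le\kappa\,\E_\lambda[\slack(N+v)]+2(e^\kappa-1-\kappa).
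\]
Dividing by $\kappa$ and letting $\kappa\to0$ proves the first claim.

Let $M$ be any rigid multiset. In a split of $M+v$, the vertex $v$ is online or sampled with equal probability. Using $\slack(M)=0$, we get
\begin{equation}\label{eq:identity}
2\slack(M+v)=A(M)+\tfrac12B(M)+\E_M[\val(S+v,X)]-\tfrac12\,\E_M[\opt(X+v)].
\end{equation}
For $M=N$ we have $\val(S+v,X)\le2\theta$ and $\opt(X+v)\ge1$, which gives~\eqref{eq:lone}.

Now let $M=N+u$. When $v$ is online, $\ell_a$ has mean $\frac12+A(M)$. By Lemma~\ref{lem:order} applied to $M+v$, it has mean $\frac12-A(M)$ when $v$ is sampled. Therefore
\[
\E_M[\val(S+v,X)]\le\tfrac34\big(\tfrac12-A(M)\big)+\theta .
\]
If $u$ is online, then $\opt(X+v)\ge\frac34+\frac12$. Otherwise $\opt(X+v)\ge1$. So $\E_M[\opt(X+v)]\ge\frac98$, and~\eqref{eq:identity} gives~\eqref{eq:pair}.
\end{proof}

We now choose a background that prevents $v$ from predicting which offline vertex will be free. Draw $s_a$ and $s_b$ independently and uniformly from $\{0,\dots,L\}$. Give the rate $\rho$ to $a_1,\dots,a_{s_a}$ and $b_1,\dots,b_{s_b}$, and the rate $0$ to all other types. Let $\Es$ denote expectation over $s_a,s_b$ and the resulting $S$, $X$ and $N=S+X$.

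A \emph{record at $r$} is a neighbor of $r$ in $X$ whose bonus exceeds that of every neighbor of $r$ in $S$. Let $G_r$ be the event that there is no record at $r$, and let $X^{(r)}$ be $X$ with its records at $r$ deleted.

\begin{proposition}\label{prop:blind}
If $z\in[0,1]$ is a function of $(S,X^{(r)})$, then $\Es[z\,\one_{G_r}]\le\frac12\Es[z]+\theta$.
\end{proposition}
The proof is in Appendix~\ref{apx:blind}.

Without the competitor $u$, the vertex $v$ must almost never use $b$.

\begin{lemma}\label{lem:lone}
$\Es[B(N)]\le8\theta$ and $\Es[\slack(N+v)]\le2\theta$.
\end{lemma}
\begin{proof}
Let $X^0$ be $X$ with all its records deleted, and put $z_r=y_r(S,X^0)$. Then $z_a+z_b\le1$, and $z_r$ is a function of $(S,X^{(r)})$. If $G_r$ holds, then $X$ and $X^0$ contain the same neighbors of $r$, so $y_r(S,X)=z_r$. Otherwise $\ell_r(S,X)=1$ by Lemma~\ref{lem:rigid}, so $y_r(S,X)=0$. By Proposition~\ref{prop:blind},
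\[
\Es[A(N)+B(N)]=\Es[z_a\one_{G_a}+z_b\one_{G_b}]\le\tfrac12+2\theta .
\]
Together with Lemma~\ref{lem:slack}, this gives
\[
0\le2\,\Es[\slack(N+v)]\le4\theta-\tfrac12\Es[B(N)].
\]
Both claims follow.
\end{proof}

When $u$ is online it takes $a$ before $v$ arrives, and $v$ still cannot use $b$. The next lemma shows that the other outcomes do not make up for this loss.

\begin{lemma}\label{lem:pair}
$\Es[\slack(N+u+v)]\le-\frac1{32}+2\theta$.
\end{lemma}
\begin{proof}
Suppose first that $u$ is online. Then $y_a(S,X+u)=0$ by Lemma~\ref{lem:rigid}, and $y_b(S,X+u)=y_b(S,X)$ by Lemma~\ref{lem:order}.

Suppose next that $u$ is sampled. Put $z_r=y_r(S+u,X^{(b)})$, so that $z_a+z_b\le1$. As before,
\[
y_a(S+u,X)=z_a,\qquad y_b(S+u,X)=z_b\one_{G_b}.
\]
Let $A'$ and $B'$ be the means of these two quantities under $\Es$. Proposition~\ref{prop:blind} gives $A'+2B'\le1+2\theta$.

Averaging the two cases, $\Es[A(N+u)]=\frac12A'$ and $\Es[B(N+u)]=\frac12B'+\frac12\Es[B(N)]$. By~\eqref{eq:pair} and Lemma~\ref{lem:lone},
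\[
2\,\Es[\slack(N+u+v)]\le\frac{A'+2B'}8+\frac{\Es[B(N)]}4-\frac3{16}+\theta\le-\frac1{16}+4\theta .\qedhere
\]
\end{proof}

We can now prove the upper bound.

\begin{theorem}\label{thm:main}
There is a constant $\delta>0$ such that, whenever $n\ge1/\delta$ and $h\le(1+\delta)n$, no algorithm is $(1/2-\delta)$-competitive for $h$-IID-M or for $h$-AO-M, even with two offline vertices. The same holds in the single-sample prophet model and the two-faced model with $n\ge1/\delta$ online vertices, when the adversary sees the outcomes before choosing the order.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:models} it suffices to treat $h$-IID-M. If the claim fails for every $\delta=1/k$, then Lemma~\ref{lem:limit} gives a tight table. Add $u$ to the random background at rate $\mu/2$, where $\mu=2^{-7}$. The number of its copies is Poisson with mean $\mu$. Apply the first claim of Lemma~\ref{lem:slack} for each $(s_a,s_b)$, multiply by $e^\mu$, and average. With Lemmas~\ref{lem:lone} and~\ref{lem:pair} we obtain
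\begin{align*}
0&\le\Es[\slack(N+v)]+\mu\,\Es[\slack(N+u+v)]+2(e^\mu-1-\mu)\\
&\le4\theta-\frac\mu{32}+2\mu^2=2^{-14}-2^{-12}+2^{-13}<0,
\end{align*}
a contradiction.
\end{proof}

For $h\ge n-1$ the secretary problem has a $1/2$-competitive algorithm~\cite{KNR20}. So for large $n$, matching is strictly harder throughout the range $n-1\le h\le(1+\delta)n$.

\section{Both Ways with a Long History}\label{sec:long}

We now let $R$ be a set of items and $C$ a set of buyers. Each buyer has an \emph{XOS} valuation, that is, a maximum of nonnegative additive functions on $R$. An arriving buyer may be given any set of unallocated items, and the goal is to maximize the total value. Matching is the case of unit-demand buyers. As in~\cite{KNR20}, we assume a consistent tie-breaking order on $C$.

For every set $Y$ of $n$ buyers, fix an optimal allocation that depends only on $Y$ and gives every item an \emph{owner} in $Y$. For each buyer, fix an additive function that attains her value for her bundle. The \emph{price} of an item in $Y$ is its value under its owner's function. The prices sum to the optimal value for $Y$. A buyer's value for any part of her bundle is at least the sum of its prices.

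Fix $c\in[1/e,1/2]$ and assume $h\ge6n$. Put
\[
K=\lfloor h/(3n)\rfloor,\qquad k=\lceil K\ln(1/c)\rceil\le K .
\]
Algorithm~\ref{alg:both} uses one part of the history to let buyers claim items. It uses another part, the \emph{twins}, to set a threshold for each item.

\begin{algorithm}[ht]
\caption{XOS auctions with a long history}\label{alg:both}
split $H$ uniformly at random into a set $T$ of $Kn$ twins, $K$ groups of $n-1$ pairs each, and an unused remainder\;
\For{each buyer $x\in T$, and then each $x\in O$ on her arrival}{
choose a uniformly random group, and a uniformly random member of each of its pairs\;
let $Y_x$ consist of $x$ and the $n-1$ chosen buyers\;
$x$ \emph{claims} each item that she owns in $Y_x$, at its price in $Y_x$\;
\If{$x\in O$}{
\emph{approve} her claim on item $j$ if fewer than $k$ twins have higher claims on $j$, breaking ties by independent random labels\;
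give $x$ every unallocated item on which her claim is approved\;
}
}
\end{algorithm}

Let $P=T\cup O$ and $M=|P|=(K+1)n$. For the analysis, we draw all coins in advance and generate the process in two steps.
\begin{enumerate}
\item Fill the positions in the groups and $M$ further positions, which form $P$, with distinct uniformly random buyers. Make the random choices for each position of $P$. This determines all claims.
\item Choose a uniformly random set of $n$ positions of $P$ to be online.
\end{enumerate}
We first analyze the second step. The constants in the $O(\cdot)$ notation are absolute.

\begin{lemma}\label{lem:item}
Fix the first step, and suppose that item $j$ has $Q\ge1$ claims, with prices $w_1\ge\dots\ge w_Q$. The expected price at which $j$ is allocated, counted as $0$ if it is not allocated, is at least
\[
\big(\gamma-O(1/K)\big)\cdot\frac1K\min\Big\{1,\frac KQ\Big\}\sum_{i=1}^Q w_i ,
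\]
where $\gamma=c$ in adversarial order and $\gamma=1-c$ in random order.
\end{lemma}
\begin{proof}
Rank the members of $P$ by their claims on $j$, with those who make no claim last. Let $J$ be the set of online ranks among $1,\dots,k$. Every claim with rank in $J$ is approved. Call the outcome \emph{good} if no online buyer of rank greater than $k$ is preceded by fewer than $k$ twins. In a good outcome no other claim is approved.

If the outcome is not good, then one of the ranks $k+1,\dots,k+|J|$ is online. Given a nonempty $J$, each later rank is online with probability at most $(n-1)/(M-k)\le1/K$. Hence
\[
\Pr[\text{not good}\mid J]\le|J|/K .
\]
Sampling without replacement gives $\Pr[J=\emptyset]\le(1-\frac1{K+1})^k\le c+O(1/K)$. Since $\E|J|\le1$,
\begin{equation}\label{eq:nonempty}
\E\big[\one_{\{J\ne\emptyset\}}(1-|J|/K)\big]\ge1-c-O(1/K).
\end{equation}

For $t\le Q$, let $\pi_t$ be the probability that $j$ goes to a buyer of rank at most $t$. If $t\ge k$, then~\eqref{eq:nonempty} gives $\pi_t\ge1-c-O(1/K)$ in any order.

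Now let $t\le k$. In any order, rank $i\le t$ receives $j$ if $J=\{i\}$ and the outcome is good. This has probability at least
\[
\frac1{K+1}\Big(1-\frac1K\Big)^{k-1}\Big(1-\frac1K\Big)\ge\frac{c-O(1/K)}K .
\]
In random order, rank $i\le t$ receives $j$ if it is the first member of $J$ to arrive and the outcome is good. By symmetry among the first $k$ ranks, this has probability at least $1/k$ times the left side of~\eqref{eq:nonempty}.

Since $k\le K$ and $c\le1-c$, in all cases $\pi_t\ge(\gamma-O(1/K))\min\{t/K,1\}$. With $w_{Q+1}=0$, the expected price is
\[
\sum_{t=1}^Q\pi_t(w_t-w_{t+1})\ge\big(\gamma-O(1/K)\big)\frac1K\sum_{i=1}^{\min\{K,Q\}}w_i .
\]
The lemma follows because the prices are sorted.
\end{proof}

It remains to show that an item rarely has many more than $K$ claims, even when we condition on one of them. We use a simple estimate, proved in Appendix~\ref{apx:binomial}.

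\begin{proposition}\label{prop:binomial}
If $Z$ is binomial with parameters $n-1$ and $1/2$, then $\E[(1+Z)^{-1}]\le2/n$ and $\E[(1+Z)^{-2}]\le8/n^2$.
\end{proposition}

\begin{lemma}\label{lem:claims}
Fix a position $x$ of $P$. Condition on its random choices and on the buyers in the positions of $Y_x$. Then the number $Q_j$ of claims on any item $j$ satisfies $\E[(Q_j-K)^+]\le5+6\sqrt K$.
\end{lemma}
\begin{proof}
Regard each $Y_p$ as a set of positions, and let $I_p$ indicate that position $p$ claims $j$. Given the random choices, permuting the buyers within $Y_p\setminus Y_x$ preserves their joint distribution and does not change the owner of $j$ in $Y_p$. So for $p\ne x$ we have $\Pr[I_p=1]\le1/|Y_p\setminus Y_x|$. If $p$ and $x$ choose different groups, this probability is exactly $1/n$, since $j$ always has an owner. If they choose the same group, then $|Y_p\setminus Y_x|$ is distributed as $1+Z$. Hence the other positions that choose the group of $x$ make at most $M\cdot\frac1K\cdot\frac2n\le4$ claims in expectation.

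Let $Q'$ count the claims of positions that choose other groups. Its mean is
\[
m=\frac{(M-1)(1-1/K)}n\le K .
\]
Consider two such positions $p\ne q$. The sets $Y_p\setminus Y_q$ and $Y_q\setminus Y_p$ have equal size and are disjoint from each other and from $Y_x$. Permuting the buyers within each of them independently gives
\[
\Pr[I_p=I_q=1]\le|Y_p\setminus Y_q|^{-2}.
\]
This bound is $1/n^2$ if $p$ and $q$ choose different groups. If they choose the same group, its mean is at most $8/n^2$ by Proposition~\ref{prop:binomial}. Therefore
\[
\E[(Q')^2]\le m+(M-1)^2\,\frac{(1-1/K)^2+8/K}{n^2}\le m^2+33K .
\]
It follows that $\E[(Q'-K)^+]\le\E|Q'-m|\le6\sqrt K$. Adding the possible claim of $x$ and the at most $4$ expected claims from its group proves the lemma.
\end{proof}

\begin{theorem}\label{thm:both}
For every $c\in[1/e,1/2]$ and $h\ge6n$, Algorithm~\ref{alg:both} is simultaneously
\[
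\big(c-O(\sqrt{n/h})\big)\text{-competitive in the AOS model}
\]
and $\big(1-c-O(\sqrt{n/h})\big)$-competitive in the ROS model, for all XOS auctions. The first guarantee holds even if the adversary also sees the algorithm's coins.
\end{theorem}
\begin{proof}
We may assume that $K$ exceeds a large constant, since otherwise the claim is trivial. Let $w_{xj}$ be the price of the claim of $x$ on $j$, or $0$ if there is none. The set $Y_x$ is a uniformly random set of $n$ buyers, and $x$ holds a uniformly random member of it. So $\E\sum_jw_{xj}=\E[\OPT]/n$.

The total value is at least the sum of the prices of the allocated items. Also, $\min\{1,K/Q\}\ge1-(Q-K)^+/K$, and $w_{xj}$ is determined by the conditioning in Lemma~\ref{lem:claims}. Lemmas~\ref{lem:item} and~\ref{lem:claims} give
\begin{align*}
\E[\ALG]&\ge\frac{\gamma-O(1/K)}K\sum_{x\in P}\sum_j\E\Big[w_{xj}\Big(1-\frac{(Q_j-K)^+}K\Big)\Big]\\
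&\ge\big(\gamma-O(1/\sqrt K)\big)\frac M{Kn}\,\E[\OPT].
\end{align*}
Finally, $M\ge Kn$ and $K\ge h/(6n)$. The events used for adversarial order in Lemma~\ref{lem:item} do not depend on the order, which proves the last claim.
\end{proof}

By~\cite[Section 4]{KNR20}, for every $\varepsilon>0$ and all large $n$, a secretary algorithm that is $c$-competitive in the AOS model is at most $(1-c+\varepsilon)$-competitive in the ROS model, for any $h$. Thus the tradeoff in Theorem~\ref{thm:both} is optimal as $n$ and $h/n$ grow.

\section{Discussion}\label{sec:discussion}

For matching, the ratio $1/2$ survives a single sample per vertex if the order is fixed in advance~\cite{KN26}. It also survives, in the limit, an adversary who sees a long history. Theorem~\ref{thm:main} shows that it does not survive the two restrictions together. One item does not reveal this distinction, but two items do.

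The size of the loss remains open. Our proof gives no useful numerical bound, and the known algorithms for $h=n$ are far from $1/2$. We also do not know whether some constant value of $h/n$ allows exactly $1/2$. The proof of Lemma~\ref{lem:rigid} depends on the sample and the online input having equal rates.

Finally, can one sample give $1/2$ for matroids against an adversary who sees it? Our argument uses the fact that a matched vertex must commit to one offline neighbor. It does not apply directly to matroid selection, where there is no such commitment.

\appendix

\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:blind}}\label{apx:blind}

Take $r=a$. The variables that concern $b$ are independent of those that concern $a$. Let $i$ be the largest index such that $a_i$ occurs in $S$, with $i=0$ if there is none. The pair $(S,X^{(a)})$ shows that the sample has no $a_{i'}$ with $i'>i$, and reveals nothing about online vertices of these types. For $s_a\ge i$, its likelihood therefore depends on $s_a$ only through the factor $e^{-\rho(s_a-i)}$. For $s_a<i$ the likelihood is $0$.

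Given also $s_a$, the probability of $G_a$ is $e^{-\rho(s_a-i)}$. With $m=L-i+1$,
\[
\Pr[G_a\mid S,X^{(a)}]=\frac{\sum_{d=0}^{m-1}e^{-2\rho d}}{\sum_{d=0}^{m-1}e^{-\rho d}}
=\frac{1+e^{-\rho m}}{1+e^{-\rho}}\le\frac12+\frac\rho4+e^{-\rho m}.
\]
Since $i\le s_a$ and $s_a$ is uniform,
\[
\Es[e^{-\rho m}]\le\frac1{L+1}\sum_{d\ge1}e^{-\rho d}\le\frac1{\rho L}=\frac1{\sqrt L}.
\]
Hence $\Es[z\one_{G_a}]\le\frac12\Es[z]+\rho/4+1/\sqrt L\le\frac12\Es[z]+\theta$. \qed

\subsection{Proof of Proposition~\ref{prop:binomial}}\label{apx:binomial}

The identity $\frac1{z+1}\binom{n-1}z=\frac1n\binom n{z+1}$ gives $\E[(1+Z)^{-1}]\le2/n$. Similarly,
\[
\frac1{(z+1)(z+2)}\binom{n-1}z=\frac1{n(n+1)}\binom{n+1}{z+2}
\]
gives $\E[((1+Z)(2+Z))^{-1}]\le4/n^2$. The second claim follows from $2+Z\le2(1+Z)$. \qed

\end{document}
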